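\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amscd,amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[Th]{Definition}
\newtheorem{example}[Th]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\K{{\mathcal K}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\def\m{{\mathfrak m}}
\def\wt{\widetilde}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Stringy Products on the Twisted K-theory of Quotient Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the stringy product of Adem, Ruan and Zhang from compact almost complex orbifolds to normally complex quotient stacks $[M/G]$, with $G$ a compact Lie group, whose exceptional orbits form a closed set. The isotropy groups may have positive and varying dimension, and the construction contains both the orbifold product and the Verlinde product. We also show that the product does not extend to all quotient stacks: it fails for a linear circle action on $\C\P^2$, at every level. For circle actions our condition is necessary and sufficient for the product to exist on all open substacks.
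\end{abstract}

\maketitle

\section{Introduction}

Two well known rings are built on the twisted K-theory of an inertia stack. The first belongs to the classifying stack of a compact Lie group $G$. It is the twisted equivariant K-homology of $G$ with the Pontryagin product, which Freed, Hopkins and Teleman identified with the Verlinde algebra \cite{FHT1,FHT3}. The second belongs to a compact almost complex orbifold $\X$. Adem, Ruan and Zhang \cite{ARZ} proved that ${}^\tau K(\wedge\X)$ has an associative product when $\tau$ is the inverse transgression of a class in $H^4(B\X,\Z)$. Their product involves the obstruction bundle of Chen and Ruan \cite{CR}.

It is natural to ask for one construction, valid for all quotient stacks $\X=[M/G]$, of which these are special cases. An extension to general stacks was announced in \cite{ARZ}, and a related one in \cite{EJK}, but we know of none in print. The existing results go in three directions.
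\begin{itemize}
\item Jarvis--Kaufmann--Kimura \cite{JKK} and Edidin--Jarvis--Kimura \cite{EJK} treat untwisted K-theory when the isotropy groups are finite. Stably almost complex orbifolds are considered in \cite{DL}.
\item Tu and Xu \cite{TX} allow continuous isotropy and general multiplicative twistings. Their Gysin maps are taken along K-oriented submersions, and no obstruction bundle appears. The hidden string product of \cite{BGNX}, in homology, has no Chen--Ruan correction either.
\item Goldin--Harada--Holm--Kimura \cite{GHHK} allow arbitrary torus actions, but they give the torus the discrete topology when forming the inertia space, so the Verlinde algebra is lost. See also \cite{CDL}.
\end{itemize}

To state our results, let $G$ be a compact Lie group and $M$ a smooth $G$-manifold, not necessarily compact. Then $\wedge\X=[I/G]$, where
$$I=\{(a,x)\in G\times M~|~ax=x\}$$
is in general a singular space. For a twisting $\tau$ on $I$ we put
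$$\K^\tau(M)={}^\tau K_G^*\big(TG\times M,\ (TG\times M)\setminus I\big).$$
When $\X$ is an almost complex orbifold this is ${}^\tau K^*(\wedge\X)$. When $M$ is a point it is the twisted equivariant K-homology of $G$.

We use the classical division of orbits into three types. Let $\nu_x=T_xM/T_x(Gx)$ be the slice at $x$. The point $x$ is \emph{singular} if the identity component $G_x^0$ acts nontrivially on $\nu_x$. It is \emph{exceptional} if $G_x^0$ acts trivially but $G_x$ does not, and it is principal otherwise. Let $M^\circ$ be the open set of nonsingular points and $\Sigma\subset M^\circ$ the set of exceptional points. We assume throughout that $M^\circ$ is \emph{normally complex} (Definition \ref{nc}). This is weaker than asking for a complex structure on the slices, and it is no condition at all when $\Sigma$ is empty.

\begin{Th}\label{A}
Suppose that $\Sigma$ is closed in $M$. For every multiplicative twisting $\tau$, the group $\K^\tau(M)$ is an associative unital $K_G^*(M)$-algebra, and restriction to invariant open subsets preserves products. The inverse transgression of any class in $H^4_G(M,\Z)$ is multiplicative, and for it the algebra is graded commutative. For a compact almost complex orbifold this is the ring of \cite{ARZ}. For $M$ a point it is the Pontryagin ring of \cite{FHT1}.
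\end{Th}

The hypothesis holds whenever $\dim G_x$ is constant, since then $M=M^\circ$. Every compact orbifold is such a quotient, by Pardon's theorem \cite[Corollary 1.3]{P}. The hypothesis also holds for many actions where $\dim G_x$ jumps, for instance whenever all isotropy groups are connected. Even for orbifolds, the theorem allows twistings that are not transgressed (Example \ref{nontr}).

One would like to remove the hypothesis on $\Sigma$, but this is impossible. Theorem \ref{A} always applies to $M^\circ$. Let us call a $\Z/2$-graded, $K_G^*(M)$-bilinear product on $\K^\tau(M)$ \emph{stringy} if the restriction map $\K^\tau(M)\to\K^\tau(M^\circ)$ preserves products. We ask neither for associativity nor for a unit.

\begin{Th}\label{B}
Let $\tau$ be any multiplicative twisting.
\begin{enumerate}
\item If a point whose isotropy group is a torus is a limit of exceptional points with finite isotropy, then some invariant open subset of $M$ carries no stringy product.
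\item If the circle acts on $M=\C\P^2$ with weights $0,1,2$, then $M$ itself carries no stringy product.
\end{enumerate}
\end{Th}

\begin{cor}\label{C}
Suppose that $G$ is the circle, or that $G$ is a torus acting with finite kernel, either linearly or in a Hamiltonian fashion on a compact connected symplectic manifold. Then every invariant open subset of $M$ carries a stringy product if and only if $\Sigma$ is closed.
\end{cor}

For general actions a gap remains between Theorems \ref{A} and \ref{B}, at singular points with disconnected or nonabelian isotropy, and we do not close it. We also treat only quotient stacks, whereas \cite{TX} works with proper Lie groupoids.

Several ingredients are borrowed. The description of the obstruction bundle by ages is from \cite{JKK,EJK}, and the use of Quillen's formula to prove associativity is from \cite{ARZ,JKK}. Multiplicative twistings are those of \cite{FHT1,TX}. Passing to tangent bundles in order to avoid orientations is the device of Atiyah and Singer \cite{ASi}.

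A word on notation. All maps, bundles and subsets are $G$-equivariant or $G$-invariant, and $G$ acts on itself by conjugation. We write $e(V)$ for the K-theoretic Euler class of a complex bundle $V$.

\section{Preliminaries on Quotient Stacks}

The space of $k$-sectors is
$$I^k=\{(a_1,\dots,a_k,x)\in G^k\times M~|~a_ix=x\text{ for all }i\}.$$
A point of $I^k$ is a point $x\in M$ with a homomorphism from the free group $F_k$ to $G_x$. We use the letters $a,b,c$ both for generators of $F_k$ and for coordinates. A word $w\in F_k$ defines an evaluation map $e_w:I^k\to I$.

\begin{lem}\label{sectors}
Over $M^\circ$, the space $I^k$ is a closed submanifold of $G^k\times M^\circ$. The projection to $M^\circ$ has locally constant rank, and the cokernel of its differential is a bundle $N_k$ with fibres $\nu_x/\nu_x^{a_1,\dots,a_k}$. On each component, $F_k$ acts on $N_k$ through a finite quotient.
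\end{lem}

\begin{proof}
By the slice theorem we may take $M=G\times_HV$, where $H^0$ acts trivially on $V$. Then $I^k=G\times_H\bigsqcup_C (C\times V^C)$, where $C$ runs over the components of $H^k$ and $V^C$ is the subspace fixed by the entries of $C$. On $C\times V^C$ the cokernel is $V/V^C$, and $F_k$ acts on it through $\pi_0H$.
\end{proof}

The next notion goes back to Fukaya and Ono; see \cite{BX}.

\begin{dfn}\label{nc}
A \emph{normal complex structure} on $M^\circ$ is an invariant family of complex structures on the spaces $\nu_x/\nu_x^{G_x}$ with the following property. For each closed subgroup $H\subset G$, the induced complex structures on the quotients $\nu_x/\nu_x^H$ are continuous in $x\in(M^\circ)^H$.
\end{dfn}

An invariant complex structure on the bundle $\nu$, or on its sum with a trivial bundle, gives one. By the local model above, a normal complex structure makes each $N_k$ a complex bundle.

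Let $\Phi$ be a $\C$-linear functor from complex representations of $F_k$ with finite image to finite dimensional vector spaces. Applying it fibrewise gives a bundle $\Phi(N_k)$. We call $\rho\mapsto\dim\Phi(\rho)$ its \emph{dimension function}.

\begin{lem}\label{functor}
Up to isomorphism, the $G$-bundle $\Phi(N_k)$ depends only on its dimension function.
\end{lem}

\begin{proof}
We have $N_k=\bigoplus_\rho\rho\otimes\Hom_{F_k}(\rho,N_k)$, with $\rho$ irreducible. Hence $\Phi(N_k)=\bigoplus_\rho\Phi(\rho)\otimes\Hom_{F_k}(\rho,N_k)$, and $G$ acts only on the second factors.
\end{proof}

For such a representation $\rho$, let $d$ be its dimension and $d^{u,v,\dots}$ the dimension of the subspace fixed by the words $u,v,\dots$. If $\rho(w)$ has eigenvalues $e^{2\pi i\theta_j}$ with $0\le\theta_j<1$, put $\age(w)=\sum\theta_j$. Then
\begin{equation}\label{age}
\age(w)+\age(w^{-1})=d-d^w.
\end{equation}
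Define
$$r_{u,v}(\rho)=\age(u)+\age(v)+\age\big((uv)^{-1}\big)-d+d^{u,v}.$$
This is additive in $\rho$, and it is a nonnegative integer by a theorem of Falbel and Wentworth \cite{FW} (see \cite[\S1.2]{EJK}).

\begin{dfn}
The \emph{obstruction bundle} on $I^2$, over $M^\circ$, is
$$E=\bigoplus_\rho\Hom_{F_2}(\rho,N_2)^{\oplus r_{a,b}(\rho)}.$$
\end{dfn}

Let $E_{u,v}$ be the pull-back of $E$ along $(u,v):I^k\to I^2$. The pull-back of $N_2$ is $N_k/N_k^{u,v}$, and $r_{a,b}$ vanishes on the trivial representation. So $E_{u,v}$ has the form $\Phi(N_k)$, with dimension function $r_{u,v}$. Using \eqref{age} and Lemma \ref{functor} we obtain
\begin{equation}\label{Ezero}
E_{1,a}=E_{a,1}=E_{a,a^{-1}}=0,\qquad E_{b,\,b^{-1}ab}\cong E_{a,b}.
\end{equation}

For an almost complex orbifold, the bundle used in \cite{CR,ARZ} is $(H^{0,1}(C)\otimes N_2)^\Gamma$. Here $\Gamma$ is the group generated by $a$ and $b$, and $C$ is the associated $\Gamma$-cover of the sphere. Its dimension function is $r_{a,b}$ by \cite[Lemma 8.5]{JKK}, so it is isomorphic to $E$.

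\section{Twistings and Push-forward Maps}

We use representable, $\Z/2$-graded twisted equivariant K-theory with ungraded twistings, as in \cite{AS,FHT1}. For $S\subset Y$ closed we write $K^\tau_S(Y)={}^\tau K_G^*(Y,Y\setminus S)$. The product of two classes is supported in the intersection of their supports.

Let $Y_G$ be the classifying space of the action groupoid of $Y$. The twistings of $Y$, with the isomorphism classes of isomorphisms between them, form a Picard groupoid. It has the following natural model (see \cite[\S6]{AS}, \cite[\S2]{FHT1}). An object is an integral singular $3$-cocycle on $Y_G$. A morphism $\sigma\to\sigma'$ is a $2$-cochain $\xi$ with $\delta\xi=\sigma-\sigma'$, taken modulo coboundaries.

A natural transformation between two maps $f,g$ of action groupoids gives a homotopy between the maps of classifying spaces. Integration along this homotopy gives an isomorphism $\kappa:f^*\tau\to g^*\tau$, and $g^*=\kappa f^*$ in twisted K-theory.

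In a slice chart $I^k$ is a real analytic set, so it is locally contractible. Hence $H^*_G(I^k,\Z)$ is the colimit of the groups $H_G^*(O,\Z)$ over the invariant neighborhoods $O$ of $I^k$ in $(TG)^k\times M$. (Apply tautness to compact approximations of $EG$.) Thus twistings on $I^k$, isomorphisms between them and identities between isomorphisms all extend to neighborhoods, uniquely as germs. By excision, $\K^\tau(M)$ is well defined. More generally, for $S\subset I$ closed we put
$$\K_S=K^\tau_S(TG\times M).$$
All formulas below are to be read near the supports of the classes involved.

We now set up the push-forward maps. Call $\pi:P\to M$ \emph{admissible} if it has locally constant rank, if the cokernel $N_P$ of $d\pi$ is given a complex structure, and if $P$ embeds over $M$ in $W\times M$ for some real representation $W$. Let $\wt P$ be the total space of $\ker d\pi$. A map $f:P\to Q$ over $M$ is admissible if the surjection $N_P\to f^*N_Q$ is complex linear. We write $L_f$ for the kernel of this surjection, and we use the letter $f$ also for the differential $\wt P\to\wt Q$.

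Suppose first that $f$ is an embedding, and let $n_f$ be the normal bundle of the fibres of $P$ in those of $Q$. The normal bundle of $\wt P$ in $\wt Q$ is filtered, with quotients $n_f$, $n_f$ and $L_f$. It is therefore isomorphic to the complex bundle
$$(n_f\otimes\C)\oplus L_f,$$
and the choices made form a convex set. A general $f$ factors as an embedding $P\to Q\times W$ followed by a projection, and $\wt{Q\times W}=\wt Q\times(W\otimes\C)$. So $f:\wt P\to\wt Q$ is complex oriented. If it is proper on $S$ and $f(S)\subset S'$, the Thom isomorphism gives a push-forward map of even degree
$$f_!:K_S^{f^*\tau}(\wt P)\to K^\tau_{S'}(\wt Q);$$
see \cite[\S3]{ASi}, \cite{CW} and \cite[\S3]{FHT1}. If $f$ is an embedding and $S'=f(S)$, then $f_!$ is an isomorphism.

\begin{lem}\label{gysin}
For admissible maps we have $(gf)_!=g_!f_!$ and $f_!(\alpha\cdot f^*\beta)=f_!\alpha\cdot\beta$. Moreover, let
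$$\begin{CD}P'@>f'>>Q'\\ @Vg'VV @VVgV\\ P@>f>>Q\end{CD}$$
be a cartesian square of admissible maps. Suppose that $g$ is a submersion on the fibres over $M$, and that $L_{f'}\to g'^*L_f$ is injective with cokernel $\varepsilon$. Then
$$g^*f_!\alpha=f'_!\big(g'^*\alpha\cdot e(\varepsilon)\big).$$
\end{lem}

\begin{proof}
For embeddings $f$ and $g$, the bundles $n_{gf}$ and $L_{gf}$ are extensions of the corresponding bundles of $f$ and $g$. So the complex orientations compose, and the first two formulas are the usual properties of Gysin maps.

For the last formula, multiply $Q$ and $Q'$ by $W$ so that $f$ becomes an embedding. Since $g$ is a submersion on fibres, $\wt{P'}$ is the inverse image of $\wt P$ in $\wt{Q'}$, and $n_{f'}=g'^*n_f$. The map between the normal bundles is filtered. It is an isomorphism on both copies of $n_{f'}$ and is injective on $L_{f'}$. Hence the intersection is clean, with complex excess bundle $\varepsilon$. The formula is now Quillen's \cite[Proposition 3.3]{Q}: the Thom class of a direct sum restricts on one summand to its Thom class times the Euler class of the other. All twistings are pulled back from $\wt Q$, and they play no part in this argument.
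\end{proof}

\section{The Inverse Transgression for Quotient Stacks}

For a twisting $\tau$ on $I$, write $\tau_w=e_w^*\tau$. On $I^2$, the element $b^{-1}$ is a natural transformation from $e_a$ to $e_{b^{-1}ab}$. Let $\kappa:\tau_a\to\tau_{b^{-1}ab}$ be the resulting isomorphism.

\begin{dfn}
A \emph{multiplicative twisting} is a twisting $\tau$ on $I$ with an isomorphism $\psi_{a,b}:\tau_a+\tau_b\to\tau_{ab}$ on $I^2$, such that
$$\psi_{a,b}+\psi_{ab,c}=\psi_{b,c}+\psi_{a,bc}$$
as isomorphisms $\tau_a+\tau_b+\tau_c\to\tau_{abc}$ on $I^3$. It is \emph{symmetric} if $\kappa+\psi_{b,\,b^{-1}ab}=\psi_{a,b}$.
\end{dfn}

Note that $\psi_{1,1}$ trivializes $\tau$ along the identity section $M\to I$. Restricting the defining identity to $(1,1,a)$ and $(a,1,1)$ gives
\begin{equation}\label{psiunit}
\psi_{1,a}=\psi_{1,1}=\psi_{a,1}.
\end{equation}

Let $\phi$ be an integral $4$-cocycle on $M_G$. There is a homomorphism of groupoids
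$$\mathrm{ev}:(G\ltimes I^k)\times F_k\to G\ltimes M,$$
which sends $\big((g;a_1,\dots,a_k,x),w\big)$ to $\big(g\,w(a_1,\dots,a_k);x\big)$. For a $j$-chain $z$ on $BF_k$, let $\phi\langle z\rangle$ be the slant product $\mathrm{ev}^*\phi/z$. It is a $(4-j)$-cochain on $I^k_G$. We fix signs so that $\delta\phi\langle z\rangle=\phi\langle\partial z\rangle$. The construction is natural for homomorphisms of free groups. In bar notation, the \emph{inverse transgression} of $\phi$ is
$$\tau=\phi\langle[a]\rangle,\qquad\psi_{a,b}=\phi\langle[a|b]\rangle.$$
Up to sign, the shuffle formulas for these slant products are the cochains $\theta(\phi)$ and $\mu(\phi)$ of \cite[\S4]{ARZ}.

\begin{prop}\label{transg}
The inverse transgression is a symmetric multiplicative twisting. Up to isomorphism it depends only on the class of $\phi$.
\end{prop}

\begin{proof}
By naturality $\tau_w=\phi\langle[w]\rangle$, and $\partial[a|b]=[a]+[b]-[ab]$. So $\psi_{a,b}$ is an isomorphism of the required type. Since $H_2(F_k,\Z)=0$, two $2$-chains with the same boundary define the same isomorphism. This proves multiplicativity, as both sides come from chains with boundary $[a]+[b]+[c]-[abc]$.

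For symmetry, let $\mathbb I$ be the groupoid with two uniquely isomorphic objects $0$ and $1$, and let $t$ generate $F_1$. Define $h:\mathbb I\times F_1\to F_2$ by sending $t$ to $a$ at $0$, $t$ to $b^{-1}ab$ at $1$, and the arrow $0\to1$ to $b^{-1}$. Our natural transformation is a functor $(G\ltimes I^2)\times\mathbb I\to G\ltimes I$, and its composite with $\mathrm{ev}$ is $\mathrm{ev}\circ(1\times h)$. Hence $\kappa=\phi\langle z\rangle$, where $z$ is the image under $h$ of the cylinder on $[t]$, oriented so that $\partial z=[a]-[b^{-1}ab]$. The chains $z+[b|b^{-1}ab]$ and $[a|b]$ have the same boundary, which proves symmetry.

Finally, if $\phi-\phi'=\delta\chi$, then $\pm\chi\langle[a]\rangle$ is an isomorphism between the two twistings. It intertwines the two isomorphisms $\psi$ up to the coboundary of $\pm\chi\langle[a|b]\rangle$.
\end{proof}

\begin{example}\label{nontr}
Let $\chi:G\to\Z/n$ be a homomorphism, with values represented in $\{0,\dots,n-1\}$. Let $\sigma$ be a $3$-cocycle on $M_G$ with $n\sigma=\delta\xi$. Then
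$$\tau=\chi(a)\,\sigma,\qquad\psi_{a,b}=\frac{\chi(a)+\chi(b)-\chi(ab)}{n}\,\xi$$
is multiplicative, because the coefficient of $\xi$ is a group $2$-cocycle. Take $G=(\Z/2)^2$ and $\chi\neq0$, and let $\sigma$ be pulled back from the generator of $H^3(G,\Z)$. Then $\tau$ is nontrivial over any fixed point of $M$, where every transgressed class vanishes by \cite[Example 5.1]{ARZ}. So $\tau$ is not transgressed if $M$ has a fixed point. When $M$ is a point and $G$ is finite, multiplicative twistings are classified in \cite{GGU}.
\end{example}

\section{The Twisted Pontryagin Product and its Stringy Correction}

Fix a multiplicative twisting. We treat two families of groups $\G\to M$ at the same time:
\begin{itemize}
\item[(P)] $M$ is arbitrary and $\G=G\times M$. Here we set $N_k=0$ and $E=0$.
\item[(S)] $M=M^\circ$ and $\G=I$, with $N_k$ and $E$ as in Section 2.
\end{itemize}
In both cases the fibre powers $\G^k$ are admissible, and so are the maps between them given by words. The space $\wt\G$ is the family of tangent groups, and it contains $I$. In case (P), $K^\tau_S(\wt\G)=\K_S$ by definition. In case (S) we identify these two groups by $j_!$, where $j:I\to G\times M$ is the inclusion.

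For closed subsets $S,S'\subset I$, the fibrewise product $SS'$ is closed, and $e_{ab}$ is proper on $S\times_MS'$.

\begin{dfn}\label{product}
The product of $\alpha\in\K_S$ and $\beta\in\K_{S'}$ is
$$e_{ab!}\big(\psi_{a,b}(e_a^*\alpha\cdot e_b^*\beta)\cdot e(E)\big)\in\K_{SS'}.$$
We denote it by $\alpha\circ\beta$ in case (P) and by $\alpha\star\beta$ in case (S).
\end{dfn}

\begin{prop}\label{ring}
Both products are associative, unital and $K_G^*(M)$-bilinear. They commute with enlarging the supports and with restriction to open subsets of $M$. They are graded commutative if the twisting is symmetric.
\end{prop}

\begin{proof}
We write $\star$ for either product. Bilinearity is the projection formula, and the two compatibilities hold for each operation in the definition.

\emph{Associativity.} Consider the cartesian square
$$\begin{CD}\G^3@>(ab,c)>>\G^2\\ @V(a,b)VV @VVe_aV\\ \G^2@>e_{ab}>>\G.\end{CD}$$
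The map $e_a$ is a submersion on fibres. The map $L_{f'}\to g'^*L_f$ of Lemma \ref{gysin} is $N_3^{ab,c}\to N_3^{ab}/N_3^{a,b}$, and it is injective because $N_3^{a,b,c}=0$. Its cokernel $\varepsilon$ is obtained from $N_3$ by the functor $\rho\mapsto\rho^{ab}/(\rho^{a,b}+\rho^{ab,c})$. By Lemma \ref{gysin},
$$(\alpha\star\beta)\star\gamma=e_{abc!}\Big(\psi_{ab,c}\psi_{a,b}(e_a^*\alpha\cdot e_b^*\beta\cdot e_c^*\gamma)\cdot e(E_{a,b}\oplus E_{ab,c}\oplus\varepsilon)\Big).$$
In the same way, $\alpha\star(\beta\star\gamma)$ is given by this formula with $\psi_{a,bc}\psi_{b,c}$ and a bundle $E_{b,c}\oplus E_{a,bc}\oplus\varepsilon'$. The two isomorphisms of twistings agree by hypothesis. In case (P) both bundles are zero. In case (S), the dimension function of the first is
$$r_{a,b}+r_{ab,c}+\big(d^{ab}-d^{a,b}-d^{ab,c}+d^{a,b,c}\big),$$
which by \eqref{age} equals
$$\age(a)+\age(b)+\age(c)+\age\big((abc)^{-1}\big)-d+d^{a,b,c}.$$
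The second has dimension function $r_{b,c}+r_{a,bc}+(d^{bc}-d^{b,c}-d^{a,bc}+d^{a,b,c})$, which reduces to the same expression. By Lemma \ref{functor} the bundles are isomorphic. No signs occur, since push-forwards and Euler classes have even degree.

\emph{Unit.} Let $u:M\to\G$ be the identity section. Using the trivialization $\psi_{1,1}$, put $\mathbf 1=u_!1$. Let $i:\G\to\G^2$ be the map $b\mapsto(1,b)$. Since $L_u=L_i=0$, Lemma \ref{gysin} gives $e_a^*\mathbf 1=i_!1$. By \eqref{Ezero} and \eqref{psiunit}, $\mathbf 1\star\beta=e_{ab!}i_!\beta=\beta$. The other side is similar.

\emph{Commutativity.} The diffeomorphism $s(a,b)=(b,b^{-1}ab)$ of $\G^2$ is admissible, and $e_{ab}s=e_{ab}$. Hence $e_{ab!}=e_{ab!}s^*$. By \eqref{Ezero},
$$\beta\star\alpha=e_{ab!}\big(\psi_{b,\,b^{-1}ab}(e_b^*\beta\cdot e_{b^{-1}ab}^*\alpha)\cdot e(E)\big).$$
Write a point of $\wt{\G^2}$ as $(A,B,x)$ with $B\in T_bG$, and put $B_t=(1-t)B\in T_bG$. Near $I^2$, let $x_t$ be the short geodesic from $x$ to $b^{-1}x$ for an invariant metric; in case (S) it is constant. Then
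$$h_t(A,B,x)=(B_t^{-1}AB_t,\ x_t)$$
is a homotopy of maps to $\wt\G$. It is stationary on $e_b^{-1}(I)$, which contains the support of $e_b^*\beta$. So $e_b^*\beta\cdot h_t^*\alpha$ has fixed support and is independent of $t$.

Now $h_0=e_{b^{-1}ab}$, while $b^{-1}$ is a natural transformation from $e_a$ to $h_1$. Thus
$$e_b^*\beta\cdot e_{b^{-1}ab}^*\alpha=\kappa(e_b^*\beta\cdot e_a^*\alpha).$$
If the twisting is symmetric, it follows that $\beta\star\alpha=(-1)^{|\alpha||\beta|}\alpha\star\beta$.
\end{proof}

Let $I'\subset I$ be the set of pairs $(a,x)$ such that $x$ is nonsingular and $a$ acts nontrivially on $\nu_x$. Let $I''=I\setminus I'$; its fibres over $M$ are groups. The two products agree away from $I'$.

\begin{lem}\label{agree}
Suppose that $M=M^\circ$ and $S,S'\subset I''$. Then $\circ=\star$ on $\K_S\otimes\K_{S'}$, and the two units agree.
\end{lem}

\begin{proof}
By Lemma \ref{sectors}, $I''$ is open and closed in $I$. On its fibre powers, $N_k$ and $E$ vanish. Factor the inclusion $j_2:I''\times_MI''\to G^2\times M$ through $I''\times G$. Applying Lemma \ref{gysin} to each of the two steps, with no excess bundle, gives
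$$e_a^*j_!\alpha\cdot e_b^*j_!\beta=j_{2!}(e_a^*\alpha\cdot e_b^*\beta).$$
Since $e_{ab}j_2=je_{ab}$, we get $j_!\alpha\circ j_!\beta=j_!(\alpha\star\beta)$. The units agree because $j$ preserves the identity section.
\end{proof}

\section{Twisted K-theory of Quotient Stacks}

We now glue the two products.

\begin{proof}[Proof of Theorem \ref{A}]
The set $I'$ is open and closed in $I|_{M^\circ}$, and it lies over $\Sigma$. Since $\Sigma$ is closed in $M$, the set $I'$ is open and closed in $I$. Therefore
$$\K^\tau(M)=\K_{I'}\oplus\K_{I''}.$$
Let $\mathcal C=\K_{I|_\Sigma}=\mathcal C'\oplus\mathcal C''$ be the corresponding decomposition with supports over $\Sigma$. By excision $\mathcal C$ may be computed on $M^\circ$. So by Proposition \ref{ring} it is a bimodule over $(\K^\tau(M^\circ),\star)$, and it has a product $\star$ of its own.

Let $\iota:\mathcal C\to\K^\tau(M)$ enlarge supports, and write $\bar\alpha$ for the restriction of $\alpha$ to $M^\circ$. The map $\iota$ identifies $\mathcal C'$ with $\K_{I'}$. Since $\star$ commutes with enlarging supports,
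\begin{equation}\label{supp}
\overline{\iota\gamma}\star\gamma'=\gamma\star\gamma'=\gamma\star\overline{\iota\gamma'}\qquad(\gamma,\gamma'\in\mathcal C).
\end{equation}
For $\alpha,\beta\in\K_{I''}$ define $\alpha\star\beta=\alpha\circ\beta$. For arbitrary $\alpha$ and $\gamma\in\mathcal C'$ define
\begin{equation}\label{glue}
\alpha\star\iota\gamma=\iota(\bar\alpha\star\gamma),\qquad\iota\gamma\star\alpha=\iota(\gamma\star\bar\alpha).
\end{equation}
By \eqref{supp}, the two rules agree on $\K_{I'}\otimes\K_{I'}$. Moreover \eqref{glue} also holds for $\gamma\in\mathcal C''$. This follows from Lemma \ref{agree} when $\alpha\in\K_{I''}$, and from \eqref{supp} when $\alpha\in\K_{I'}$. By \eqref{glue} and Lemma \ref{agree}, the map $\alpha\mapsto\bar\alpha$ preserves products.

If three classes all lie in $\K_{I''}$, their two products agree by case (P) of Proposition \ref{ring}. Otherwise we may assume that one of them is $\iota\gamma$ with $\gamma\in\mathcal C$. By \eqref{glue}, both products are then obtained by applying $\iota$ to a triple product on $M^\circ$ with supports over $\Sigma$, and they agree by case (S). The unit law, bilinearity and commutativity are checked in the same two cases. The construction commutes with restriction to open subsets. Proposition \ref{transg} gives the assertion about transgressed twistings.

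For an almost complex orbifold we have $M=M^\circ$ and $\wt I=I$. Definition \ref{product} is then \cite[Definition 7.3]{ARZ}, by the identifications of $E$ and $\psi$ made in Sections 2 and 4. For $M$ a point, Poincar\'e duality identifies ${}^\tau K_G^*(TG,TG\setminus G)$ with the twisted equivariant K-homology of $G$, and $e_{ab!}$ with the map induced by multiplication. This is the Pontryagin product.
\end{proof}

In particular, for $G$ simple and simply connected and $M$ a point, we recover the Verlinde algebras \cite{FHT3}. The next example mixes the two classical cases.

\begin{example}
Let $\sigma:G\to\{\pm1\}$ be a surjective character, such as the determinant of $O(m)$. Let $G$ act on $M=\C^n$ through $\sigma$, and take a twisting transgressed from $BG$. Put $G_\pm=\sigma^{-1}(\pm1)$. Then $I=(G_+\times\C^n)\sqcup(G_-\times0)$ and $E=0$. Additively, $\K^\tau(M)$ is the Pontryagin ring $\K_+\oplus\K_-$ of $G$. The product is the Pontryagin product, except on $\K_-\otimes\K_-$. There the push-forward from the origin contributes an Euler class, so that
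$$\alpha\star\beta=(1-\sigma)^n\,\alpha\circ\beta.$$
\end{example}

\section{The Obstruction at a Singular Orbit}

The idea is simple. Near a singular point, a path in the isotropy group joins a twisted sector to the untwisted one. This forces a linear relation between their fundamental classes, and the orbifold product does not respect it.

\begin{prop}\label{local}
Let $H$ be a compact abelian Lie group with $H^0$ a circle, and let $W=V_0\oplus V$. Here $V_0$ is a real representation on which $H^0$ acts trivially, and $V$ is a complex representation with $V^{H^0}=0$. Suppose that $0\neq V^a\neq V$ for some $a\in H^0$. Then $W$ carries no stringy product, for any multiplicative twisting and any normal complex structure on $W^\circ=V_0\times(V\setminus0)$.
\end{prop}

\begin{proof}
Let $R=R(H)=K_H^*(W)$, and let $\m\subset R$ be the augmentation ideal. It contains the Euler class of every nonzero complex representation. We write $\doteq$ for equality up to a factor $\pm\chi$, with $\chi$ a character.

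The space $I$ is a disjoint union over the components of $H$. Let $\K_0$ be the summand of $\K^\tau(W)$ belonging to $H^0$, and $\K_0^\circ$ the corresponding summand for $W^\circ$.

\emph{The basic classes.} The twisting is trivial at $(1,0)$. Since $H^0$ is connected, it is trivial at $(g,0)$ for all $g\in H^0$, and hence on $\{g\}\times V_0\times V^g$. This submanifold of $TH\times W$ has complex normal bundle $\C\oplus V/V^g$. Choose a trivialization of the twisting on it, and let $x_g\in\K_0$ be the push-forward of $1$. Let $p\in\K_0$ be the push-forward of $1$ from $\{1\}\times V_0\times0$.

The class $e(V^g)x_g$ is the push-forward of $1$ from $\{g\}\times V_0\times0$. Moving $g$ to $1$ along a path in $H^0$, we find
\begin{equation}\label{rel}
e(V^g)\,x_g\doteq p\qquad(g\in H^0).
\end{equation}

\emph{The kernel of restriction.} Let $S=H^0\times V_0\times0$. There is a long exact sequence
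$$\cdots\to\K_S\to\K_0\to\K_0^\circ\to\cdots.$$
By the Thom isomorphism, $\K_S$ is the twisted K-theory of the circle $H^0$ with trivial action, shifted by one degree. The twisting on this circle is given by a monodromy character $\chi_0$. By Mayer--Vietoris, the even part of $\K_S$ is $R/(\chi_0-1)$, generated by the class of a point, which maps to $p$.

The group $\K_0^\circ$ is the sum of the groups $K_H^*(V^g\setminus0)$ over the finitely many $g\in H^0$ with $V^g\neq0$. The characters in $V$ have infinite order, so $e(V^g)$ is not a zero divisor in $R$. By the Gysin sequence, $\K_0^\circ$ has no odd part. Hence the even part of the kernel of $\K_0\to\K_0^\circ$ is $Rp\cong R/(\chi_0-1)$. Since $\chi_0-1\in\m$, we conclude that
\begin{equation}\label{nonzero}
p\notin\m p.
\end{equation}

\emph{Products on the orbifold.} Suppose that $V^g\ne0$. By the Gysin sequence in cohomology, every equivariant line bundle on the connected space $V_0\times(V^g\setminus0)$ comes from a character. On such a sector, the isomorphism $\psi$ differs from our trivializations by a line bundle. Changing the complex structure of a normal bundle changes its Thom class by a sign and a line bundle. So none of these choices matters up to $\doteq$. In particular, the restriction $\bar x_g$ is, up to $\doteq$, the class $1$ on the sector of $g$.

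Put $b=a^{-1}$, so that $V^b=V^a$. By \eqref{Ezero}, the obstruction bundle vanishes on the sectors $(1,b)$ and $(a,b)$. The push-forward of $1$ from $V^a$ to $V$ is $e(V/V^a)$. Hence
\begin{equation}\label{orb}
\bar x_1\star\bar x_b\doteq\bar x_b,\qquad\bar x_a\star\bar x_b\doteq e(V/V^a)\,\bar x_1.
\end{equation}

\emph{The contradiction.} Suppose that a stringy product exists, and compose it with the projection to $\K_0$. By \eqref{orb} and our description of the kernel, there are units $u,u'\in R$ with
$$x_1\star x_b\in u\,x_b+Rp,\qquad x_a\star x_b\in u'e(V/V^a)\,x_1+Rp.$$
We compute $p\star x_b$ in two ways, using \eqref{rel} and bilinearity. Since $V\neq V^a$,
$$p\star x_b\doteq e(V)\,(x_1\star x_b)\in R\,e(V/V^a)\,p+R\,e(V)\,p\subset\m p.$$
Since $V^a\neq0$,
$$p\star x_b\doteq e(V^a)\,(x_a\star x_b)\in u'e(V)\,x_1+\m p.$$
But $e(V)x_1\doteq p$. So $p\in\m p$, which contradicts \eqref{nonzero}.
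\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Let the isotropy group of the given point be a torus $T$ of rank $r$. Write its slice as a trivial representation plus a sum of lines $\C_w$ with nonzero weights $w$. The slice contains an exceptional point with finite isotropy group $\Gamma$. Among the weights of the nonzero coordinates of that point, choose $r$ linearly independent ones $w_1,\dots,w_r$. They are trivial on $\Gamma$, while some weight $w$ of the slice is not. Hence $w=\sum c_iw_i$ with rational $c_i$ that are not all integers, say $c_1\notin\Z$.

Take a point of the slice whose nonzero coordinates are those belonging to $w_2,\dots,w_r$. Its isotropy group $H$ is abelian, and $H^0$ is a circle. Its slice $W$ contains $\C_{w_1}$ and $\C_w$, on which $H^0$ acts with weights $n\ne0$ and $c_1n$. The element $a=e^{2\pi i/n}$ of $H^0$ fixes the first line and not the second. So Proposition \ref{local} applies to $W$.

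Let $U=G\times_HW$, an open subset of $M$. The $k$-sectors of $U$ are induced from those of $W$, and $K_G^*(U)=R(H)$. The Thom isomorphism for $TH\subset TG$ identifies the group $\K^\tau(W)$ for $H$ with the group $\K^\tau(U)$ for $G$. This identification commutes with restriction to the orbifolds $[W^\circ/H]=[U^\circ/G]$, where the products are given by the same formula. Thus $U$ carries no stringy product.

(2) Write $M=\P(\C\oplus V)$, where $V$ has weights $1$ and $2$. Let $y$ be the origin of the affine chart $V$, and let $a=b=-1$. For $g=\pm1$, the twisting is trivial on $\{g\}\times\P(\C\oplus V^g)$, since $H^3_G$ of this space vanishes. Let $\wt x_g\in\K^\tau(M)$ be the push-forward of $1$ from it, and let $\wt p$ be the push-forward of $1$ from $(1,y)$.

Let $c_g\in K_G(M)$ be the Euler class of $\Hom(\mathcal O(-1),V^g)$. On $\P(\C\oplus V^g)$ this bundle has an invariant section that vanishes only at $y$, and transversally. So $c_g\wt x_g\doteq\wt p$, as in \eqref{rel}. On the chart $V$, the classes $\wt x_g$, $\wt p$ and $c_g$ restrict to $x_g$, $p$ and $e(V^g)$.

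A stringy product on $M$ would give
$$c_1(\wt x_1\star\wt x_b)\doteq\wt p\star\wt x_b\doteq c_a(\wt x_a\star\wt x_b).$$
Restrict this to $V$. Since $V\setminus0\subset M^\circ$, the two products in parentheses restrict on $V\setminus 0$ to those in \eqref{orb}. The last step of the proof of Proposition \ref{local} now gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $\Sigma$ is closed, Theorem \ref{A} applies to every invariant open subset. Suppose that it is not. By Theorem \ref{B}, it is enough to find a fixed point that is a limit of exceptional points with finite isotropy.

The set $\Sigma$ is closed in $M^\circ$, so some singular point lies in its closure. For the circle, singular points are fixed and exceptional points have finite isotropy, so we are done. For a linear action we take the origin.

In the Hamiltonian case, choose $x\in\Sigma$ and $g\in G_x$ acting nontrivially on $\nu_x$. The component of $M^g$ through $x$ is a compact Hamiltonian $G$-manifold, so it contains a fixed point. It contains $x$, so its points with finite isotropy are dense in it. All of these are exceptional, because $g$ acts nontrivially on the normal bundle of the component.
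\end{proof}

\begin{remark}
Theorem \ref{B} concerns products that extend the orbifold product. The uncorrected product $\circ$ exists on $\K^\tau(M)$ for every $M$, by Proposition \ref{ring}; it is a twisted K-theoretic analogue of the hidden string product of \cite{BGNX}. The theorem also leaves open whether some group other than $\K^\tau(M)$ carries a product for all actions. The twisted K-cohomology ${}^\tau K^*_G(I)$ does not give a unital one. In the example of $\C\P^2$, the unit of the orbifold ring has rank one on the untwisted sector and rank zero on the twisted sector. Since $I$ is connected, it is not the restriction of any class on $I$.
\end{remark}

\begin{thebibliography}{GHHK}

\bibitem[ARZ]{ARZ} A. Adem, Y. Ruan and B. Zhang, \emph{A stringy product on twisted orbifold K-theory}, arXiv:math/0605534.

\bibitem[AS]{AS} M. Atiyah and G. Segal, \emph{Twisted K-theory}, Ukr. Math. Bull. 1 (2004).

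\bibitem[ASi]{ASi} M. Atiyah and I. Singer, \emph{The index of elliptic operators I}, Ann. of Math. 87 (1968).

\bibitem[BX]{BX} S. Bai and G. Xu, \emph{A new transversality condition on orbifolds and integer-valued Gromov--Witten type invariants}, arXiv:2201.02688.

\bibitem[BGNX]{BGNX} K. Behrend, G. Ginot, B. Noohi and P. Xu, \emph{String topology for stacks}, arXiv:0712.3857.

\bibitem[CW]{CW} A. Carey and B.-L. Wang, \emph{Thom isomorphism and push-forward map in twisted K-theory}, J. K-Theory 1 (2008).

\bibitem[CDL]{CDL} B. Chen, C.-Y. Du and T. Li, \emph{Equivariant commutative stringy cohomology rings on almost complex manifolds}, arXiv:1811.11506.

\bibitem[CR]{CR} W. Chen and Y. Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004).

\bibitem[DL]{DL} C.-Y. Du and T. Li, \emph{Chen--Ruan cohomology and stringy orbifold K-theory for stable almost complex orbifolds}, Chinese Ann. Math. Ser. B (2020).

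\bibitem[EJK]{EJK} D. Edidin, T. Jarvis and T. Kimura, \emph{Logarithmic trace and orbifold products}, Duke Math. J. 153 (2010), arXiv:0904.4648.

\bibitem[FW]{FW} E. Falbel and R. Wentworth, \emph{Eigenvalues of products of unitary matrices and Lagrangian involutions}, Topology 45 (2006).

\bibitem[FHT1]{FHT1} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted K-theory I}, J. Topol. 4 (2011), arXiv:0711.1906.

\bibitem[FHT3]{FHT3} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted K-theory III}, Ann. of Math. 174 (2011).

\bibitem[GGU]{GGU} C. Galindo, I. Guti\'errez and B. Uribe, \emph{Multiplicative structures on the twisted equivariant K-theory of finite groups}, arXiv:1306.6100.

\bibitem[GHHK]{GHHK} R. Goldin, M. Harada, T. Holm and T. Kimura, \emph{The full orbifold K-theory of abelian symplectic quotients}, arXiv:0812.4964.

\bibitem[JKK]{JKK} T. Jarvis, R. Kaufmann and T. Kimura, \emph{Stringy K-theory and the Chern character}, Invent. Math. 168 (2007), 23--81.

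\bibitem[P]{P} J. Pardon, \emph{Enough vector bundles on orbispaces}, arXiv:1906.05816.

\bibitem[Q]{Q} D. Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

\bibitem[TX]{TX} J.-L. Tu and P. Xu, \emph{The ring structure for equivariant twisted K-theory}, arXiv:math/0604160.

\end{thebibliography}

\end{document}
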